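\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\op}[1]{\textit{#1}}
\newcommand{\Und}{\textsc{Undec}}
\newcommand{\Suc}{\textsc{Succ}}
\newcommand{\Fail}{\textsc{Fail}}
\newcommand{\Open}{\textsc{Open}}

\title{Span Axioms for Strong Linearizability of\\ Descriptor-Based Helping Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dom\'inguez and Nanevski derived the linearizability of RDCSS and MCAS from axioms about spans, the intervals during which descriptors occupy pointers. Linearizability, however, does not preserve the probabilistic or security guarantees of clients. We give four weaker span axioms that characterize linearizability for any data type, and two further axioms that characterize decisive and strong linearizability. We use them to show that RDCSS is decisively linearizable, and that MCAS is also write-strongly linearizable. Neither algorithm is strongly linearizable. For RDCSS the obstacle applies to every obstruction-free implementation whose control writes are plain stores, whereas MCAS can be repaired by adding reads. Finally, we verify a new $k$-word MCAS that is strongly linearizable, wait-free and disjoint-access parallel, and executes exactly $k$ CAS instructions when uncontended. The best previous count was $k+1$, for a lock-free linearizable algorithm.
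\end{abstract}

\section{Introduction}

A \emph{descriptor} is a record that a thread publishes so that other threads can finish its operation. Two standard algorithms built on this kind of helping are due to Harris et al.~\cite{HFP}. \emph{RDCSS} updates a data pointer provided that both it and a control pointer hold expected values. \emph{MCAS} updates $k$ pointers provided that all of them hold expected values.

Dom\'inguez and Nanevski~\cite{DN} gave these algorithms a common declarative proof. They associate with each method invocation (\emph{event}) a bunch of time intervals called \emph{spans}. Their main theorem says that twelve axioms about spans imply linearizability\footnote{Informally, the events of every execution can be put in a sequence that respects real time and explains their outputs~\cite{HW}. The stronger criteria are in Definition~\ref{def:lin}.} of RDCSS and MCAS, and that both algorithms satisfy the axioms. A second system of eighteen axioms covers MCAS with \emph{opportunistic} readers, which do not help.

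That theorem treats each execution in isolation, so the linearization may change arbitrarily as an execution grows. A scheduler can exploit such changes to bias a randomized client~\cite{GHW}. \emph{Strong} linearizability excludes this by allowing the linearization to grow only at its end. \emph{Write-strong} linearizability~\cite{HHT} asks the same of the successful writes, and \emph{decisive} linearizability~\cite{BLS} permits insertions but no reordering.

In this paper we weaken the hypotheses of the span theorem, strengthen its conclusion, and prove its converse. The main change is to compare the spans of an execution with those of its extensions. Our contributions are:
\begin{itemize}
\item We give span axioms that are necessary and sufficient for linearizability, decisive linearizability and strong linearizability, for any data type (Theorem~\ref{thm:main}). The four axioms for linearizability follow from the twelve of~\cite{DN}, and need no extension for opportunistic readers.
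\item We show that RDCSS is decisively linearizable, and that MCAS with either reader is decisively and write-strongly linearizable (Theorems~\ref{thm:rdcss} and~\ref{thm:mcas}).
\item We show that these are the strongest of the four criteria that the algorithms satisfy. For RDCSS, this is an impossibility result that covers other implementations too (Theorem~\ref{thm:imp}). MCAS is not strongly linearizable, but becomes so if it rechecks its failures (Theorems~\ref{thm:not} and~\ref{thm:fix}).
\item We give a strongly linearizable, wait-free, disjoint-access parallel MCAS that uses $k$ CASes when uncontended (Theorem~\ref{thm:new}). This improves on the lock-free algorithm of Guerraoui et al.~\cite{GKMZ}, which uses $k+1$.
\end{itemize}

\section{Algorithm Description}

There are $n$ asynchronous threads and a sequentially consistent memory. We write \texttt{!p} for a read, and CAS returns the value it found. Allocations return fresh addresses from per-thread pools, and memory is not reclaimed. Clients pass only pointers returned by terminated allocations, and never pass descriptors as values. The entries of an \op{mcas} are nonempty and name distinct pointers. The code is that of~\cite{DN}, with tail calls written as loops and reads of immutable fields left implicit.

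\subsection{RDCSS}

Control pointers are read, written and CASed by single primitive instructions, and \op{ralloc} is a primitive allocation. Data pointers are accessed as follows.
{\small\begin{verbatim}
rdcss(pt1, exp1, pt2, exp2, new2):
  d <- fresh descriptor holding the five arguments
  loop: old <- CAS(pt2, exp2, d)
        if is_rdesc(old): complete(old)
        else: { if old = exp2: complete(d) }; return old
complete(d):
  v <- !d.pt1
  CAS(d.pt2, d, v = d.exp1 ? d.new2 : d.exp2)
rread(p):    loop: old <- !p
                   if is_rdesc(old): complete(old) else return old
rCAS(p,e,v): loop: old <- CAS(p, e, v)
                   if is_rdesc(old): complete(old) else return old
rwrite(p,v): loop: old <- !p
                   if is_rdesc(old): complete(old)
                   else if CAS(p, old, v) = old: return
\end{verbatim}}

\subsection{MCAS}

MCAS is a client of RDCSS, which regards MCAS descriptors as ordinary values. The status of a descriptor is a control pointer, and \op{malloc} calls \op{ralloc}. Either version of \op{mread} may be used.
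{\small\begin{verbatim}
mcas(u):
  d <- fresh descriptor with entries u and status UNDEC
  return help(d)
help(d):
  if !d.status = UNDEC: { s <- writeall(d); CAS(d.status, UNDEC, s) }
  b <- (!d.status = SUCC)
  for e in d.entries: rCAS(e.pt, d, b ? e.new : e.exp)
  return b
writeall(d):
  for e in d.entries:
    old <- rdcss(d.status, UNDEC, e.pt, e.exp, d)
    if is_mdesc(old): { if old != d: { help(old); return writeall(d) } }
    else if old != e.exp: return FAIL
  return SUCC
mwrite(p,v): loop: old <- rread(p)
                   if is_mdesc(old): help(old)
                   else if rCAS(p, old, v) = old: return
mread(p):    loop: old <- rread(p)                           // helping
                   if is_mdesc(old): help(old) else return old
mread(p):    old <- rread(p)                                 // opportunistic
             if not is_mdesc(old): return old
             e <- the entry of old for p
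             return !old.status = SUCC ? e.new : e.exp
\end{verbatim}}

\section{Axiomatizing Spans Across Executions}

\subsection{Sequential Specifications and Linearizability Criteria}

A \emph{heap} maps pointers to values, with $\bot$ marking unallocated pointers. A \emph{data type} consists of an initial heap $H_0$ and, for each operation and output, a set of \emph{rules} $(R,W)$. Here $R$ and $W$ are finite partial heaps with $R\neq\emptyset$ and $\mathrm{dom}\,W\subseteq\mathrm{dom}\,R$. The rule applies to any heap $H\supseteq R$ and overwrites it with $W$. An event executed by a rule with $W\neq\emptyset$ is a \emph{successful write}. Every sequential data type has this form, since its whole state can be kept in one pointer.

For RDCSS and MCAS, $H_0$ is everywhere $\bot$ and the rules are as follows, with $v\ne\bot$.
\begin{center}\small
\begin{tabular}{llll}
\toprule
operation & output & $R$ & $W$\\
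\midrule
allocate $v$ & $p$ & $p\mapsto\bot$ & $p\mapsto v$\\
read $p$ & $v$ & $p\mapsto v$ & $\emptyset$\\
write $v'$ to $p$ & unit & $p\mapsto v$ & $p\mapsto v'$\\
CAS$(p,e,v')$ & $v$ & $p\mapsto v$ & $p\mapsto v'$ if $v=e$, else $\emptyset$\\
\op{rdcss} & $v\ne exp_2$ & $pt_2\mapsto v$ & $\emptyset$\\
\op{rdcss} & $exp_2$ & $pt_2\mapsto exp_2,\ pt_1\mapsto v$ & $pt_2\mapsto new_2$ if $v=exp_1$, else $\emptyset$\\
\op{mcas} & true & $pt_i\mapsto exp_i$ for all $i$ & $pt_i\mapsto new_i$ for all $i$\\
\op{mcas} & false & $pt_j\mapsto v$, where $v\ne exp_j$ & $\emptyset$\\
\bottomrule
\end{tabular}
\end{center}

An \emph{execution} $\alpha$ is a finite sequence of steps numbered $1,\dots,|\alpha|$. Each step is an invocation, a response or a primitive instruction. We write $\alpha\le\beta$ if $\alpha$ is a prefix of $\beta$. An event $x$ is invoked at step $x.\op{start}$ and responds at step $x.\op{end}$, which is $\infty$ if $x$ is pending. We write $x\sqsubset y$ if $x.\op{end}<y.\op{start}$.

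\begin{defn}\label{def:lin}
A \emph{linearization} of $\alpha$ is a sequence of distinct events paired with outputs. It contains every terminated event with its actual output, and possibly some pending events. It respects $\sqsubset$ and can be executed by rules from $H_0$. An implementation is \emph{linearizable} if every execution $\alpha$ has a linearization $L(\alpha)$. It is
\begin{itemize}
\item \emph{decisively linearizable} if $L$ can be chosen so that $L(\alpha)$ is a subsequence of $L(\beta)$ whenever $\alpha\le\beta$;
\item \emph{write-strongly linearizable} if $L$ can be chosen so that the successful writes of $L(\alpha)$ form a prefix of those of $L(\beta)$ whenever $\alpha\le\beta$;
\item \emph{strongly linearizable} if $L$ can be chosen so that $L(\alpha)$ is a prefix of $L(\beta)$ whenever $\alpha\le\beta$.
\end{itemize}
\end{defn}

\subsection{The Span Axioms}

A \emph{span} $b$ on a pointer $p$ is an interval $[f(b),l(b)]$ of rational times, together with a value that it reads and, optionally, a value that it writes. It is \emph{collapsed} if $f(b)=l(b)$.

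A \emph{span structure} for $\alpha$ consists of a set $D_\alpha$ of events of $\alpha$ and, for each $x\in D_\alpha$, an output $o(x)$ and a finite nonempty set of spans, at most one per pointer. The \emph{anchor} $a(x)$ is the least $l(b)$ over the spans of $x$. We call $x$ a \emph{$p$-writer} if its span on $p$ writes. The structure is \emph{valid} if it satisfies the following axioms.
\begin{description}
\item[$(A_1)$ Adequacy.] Every terminated event $x$ is in $D_\alpha$ and returned $o(x)$. Every $x\in D_\alpha$ has a rule $(R,W)$ with output $o(x)$ such that its spans read at least $R$ and write exactly $W$.
\item[$(A_2)$ Bunching.] Every span of $x$ contains $a(x)$. Moreover $x.\op{start}\le a(x)\le x.\op{end}$ and $a(x)<|\alpha|+1$.
\item[$(A_3)$ Separation.] The anchor of a $p$-writer lies in no span on $p$ of another event.
\item[$(A_4)$ Observation.] A span $b$ on $p$ reads the value written by the $p$-writer with the greatest anchor below $f(b)$, or $H_0(p)$ if there is none.
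\end{description}
We say that $x$ is \emph{separable before} $y$, written $x\ltimes y$, if $a(x)<a(y)$ and both have spans on a pointer that at least one of them writes. By $A_2$ and $A_3$, distinct events that share a pointer in this way have different anchors. In particular, $A_4$ is unambiguous.

A \emph{span family} assigns a valid structure to every execution. The remaining axioms concern any two executions $\alpha\le\beta$.
\begin{description}
\item[$(A_5)$ Persistence.] Every $x\in D_\alpha$ is in $D_\beta$, with the same output and anchor.
\item[$(A_6)$ No hindsight.] If $x\in D_\beta\setminus D_\alpha$ and $y\in D_\alpha$, then $x\ltimes y$ does not hold in $\beta$.
\end{description}
Thus a late event may still be anchored in the past, provided that it does not come before an older event with which it conflicts.

\subsection{Comparing with the Original Span Axioms}

\begin{lem}\label{lem:old}
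If an execution of RDCSS or MCAS is implemented by spans in the sense of \cite[Appendix~B]{DN}, then it has a valid span structure.
\end{lem}
\begin{proof}
The spans of~\cite{DN} are pairs of low-level events, which come with a linearization. Give the low-level events increasing times within their durations, so that spans become intervals. Let $D_\alpha$ contain the events with nonempty denotation. A writer span writes the value that the input of its event assigns to the pointer. Each span reads the value of the last writer span before it on the same pointer, or $\bot$ if there is none.

In~\cite{DN}, distinct spans on one pointer are disjoint, and the spans of one event intersect pairwise. Hence an event has at most one span per pointer, and all its spans contain its anchor. The axiom that bounds spans by the duration of their event completes $A_2$. No span belongs to two events and every writer span belongs to some event, so disjointness gives $A_3$ and $A_4$.

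For $A_1$, the adequacy axiom of~\cite{DN} gives the outputs. The postcondition axiom says that the values read are those required by a rule with that output. The axiom relating successful writes to writer spans says that the event writes exactly what that rule writes. The allocation axioms make an allocation the first span on its pointer, so it alone reads $\bot$.
\end{proof}

Axiom $A_3$ is weaker than disjointness, because it lets a reader's span overlap a writer's span.

\section{Proving Strong Linearizability out of Span Axioms}

\begin{lem}\label{lem:order}
In a valid structure, every linear order of $D_\alpha$ that contains $\sqsubset$ and $\ltimes$ is a linearization, with outputs $o$.
\end{lem}
\begin{proof}
We execute the events in order, using the rules given by $A_1$. Let $y$ be the next event, and $b$ its span on some pointer $p$. The $p$-writers that precede $y$ are those with anchor below $a(y)$. By $A_2$ and $A_3$, they are exactly those with anchor below $f(b)$. They were executed in the order of their anchors, so by $A_4$ the current heap holds at $p$ the value that $b$ reads. Hence the rule of $y$ applies.
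\end{proof}

\begin{thm}\label{thm:main}
An implementation of any data type is
\begin{enumerate}
\item[(a)] linearizable if and only if it has a span family;
\item[(b)] decisively linearizable if and only if it has a span family satisfying $A_5$;
\item[(c)] strongly linearizable if and only if it has a span family satisfying $A_5$ and $A_6$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Sufficiency.} Order $D_\alpha$ by anchor, breaking ties by start time. This \emph{anchor order} contains $\ltimes$, and it contains $\sqsubset$ by $A_2$. Lemma~\ref{lem:order} gives (a). Under $A_5$, the events of $D_\alpha$ keep their outputs and relative order in every extension, which gives (b).

For (c), let $e(x)$ be the length of the shortest prefix whose structure contains $x$. Order $D_\beta$ lexicographically by $(e(x),a(x),x.\op{start})$. By $A_5$ these triples do not change under extension, and for $\alpha\le\beta$ we have $x\in D_\alpha$ exactly when $e(x)\le|\alpha|$. So the sequence for $\alpha$ is a prefix of the one for $\beta$. If $x\sqsubset y$, then $e(x)\le x.\op{end}<y.\op{start}\le e(y)$. If $x\ltimes y$, then $A_6$, applied to the prefix of length $e(y)$, gives $e(x)\le e(y)$; also $a(x)<a(y)$. Hence Lemma~\ref{lem:order} applies.

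\emph{Necessity.} Given $L$, delete from each $L(\alpha)$ the entries after its last terminated event. The result is a linearization. The subsequence and prefix properties survive, because terminated events stay terminated.

For $x$ in $L(\alpha)$, let $\tau(x)$ be the least $y.\op{end}$ over the terminated events $y$ at or after $x$. Then $\tau$ is nondecreasing along $L(\alpha)$. As $L(\alpha)$ respects $\sqsubset$, we have $x.\op{start}<\tau(x)\le x.\op{end}$. Choose anchors $a(x)\in(\tau(x)-1,\tau(x))$ that increase strictly along $L(\alpha)$. Give $x$ collapsed spans at $a(x)$ that read and write according to the rule by which $x$ executes. This structure is valid, proving (a).

If $L$ is decisive, then $\tau(x)$ does not change under extension: old events keep their relative order, and newly terminated events end later. We can therefore choose the anchors by induction on $|\alpha|$, keeping the old ones and inserting new ones by density of the rationals. This gives $A_5$. If $L$ is strong, every new event follows all old ones and so has a greater anchor. This gives $A_6$.
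\end{proof}

By Lemma~\ref{lem:old}, part (a) contains the implication from span axioms to linearizability in~\cite{DN}. Two observations shorten the applications. Call $x$ \emph{prompt} if it already belongs to the structure of the prefix of length $\lfloor a(x)\rfloor$.

\begin{lem}\label{lem:prompt}
Suppose that in a span family every event keeps its output and spans under extension. Then the implementation is decisively linearizable. If all writers are prompt, it is also write-strongly linearizable. If all events are prompt, it is strongly linearizable.
\end{lem}
\begin{proof}
Axiom $A_5$ holds. If $x\in D_\beta\setminus D_\alpha$ is prompt, then $a(x)\ge|\alpha|+1>a(y)$ for all $y\in D_\alpha$. So prompt writers join the anchor order after all old writers. If all events are prompt, $A_6$ holds.
\end{proof}

\begin{lem}\label{lem:heap}
Suppose that the spans of each event are collapsed at its anchor, and that anchors are distinct. Let $\lambda$ be a time-dependent heap that starts as $H_0$ and changes exactly by receiving the writes of each event at its anchor. If every span reads the value that $\lambda$ has just before it, then $A_3$ and $A_4$ hold.
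\end{lem}
\begin{proof}
Distinct anchors give $A_3$. At any time, $\lambda(p)$ is the last value written to $p$, or $H_0(p)$ if there is none, which gives $A_4$.
\end{proof}

\section{Proving the Span Axioms for RDCSS and MCAS}

\subsection{RDCSS}\label{sec:rdcss}

An \op{rdcss} is \emph{installing} if its CAS writes its descriptor. Every other terminated event has a \emph{final access}, after which it returns without touching shared memory. This is one of:
\begin{itemize}
\item the single instruction of an allocation or a control operation;
\item the read of \op{rread}, or the CAS of \op{rCAS}, that finds a non-descriptor;
\item the successful CAS of \op{rwrite};
\item the CAS of \op{rdcss} that finds a non-descriptor other than $exp_2$.
\end{itemize}
An event enters $D$ when it performs a final access. It gets one collapsed span there, which reads and writes what the instruction does, and the output that it is about to return.

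Now let $x$ be an installing \op{rdcss} with descriptor $d$. Only its invoker installs $d$, and does so once, at some step $i$. So at most one CAS removes $d$, at some step $j$. The removing thread is in $\op{complete}(d)$, where it read a value $v$ from $pt_1$ at a step $m$. It entered $\op{complete}(d)$ after installing or finding $d$, so $i<m<j$. The event $x$ enters $D$ at step $j$, with output $exp_2$ and two spans. One is collapsed at $m$ on $pt_1$ and reads $v$. The other is $[i,j]$ on $pt_2$; it reads $exp_2$, and writes $new_2$ if $v=exp_1$. Thus $a(x)=m$.

\begin{thm}\label{thm:rdcss}
These structures form a span family in which events keep their outputs and spans, and every event other than an installing \op{rdcss} is prompt. Hence RDCSS is decisively linearizable.
\end{thm}
\begin{proof}
An installing \op{rdcss} runs $\op{complete}(d)$ before it returns, so $d$ is removed before it ends. With the definitions above, this gives $A_1$ and $A_2$.

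Spans on a control pointer are collapsed at distinct steps and read its physical content, which gives $A_3$ and $A_4$ for such pointers. Every span on a data pointer begins with an access that finds no descriptor, while the pointer holds $d$ from step $i$ until step $j$. So spans on a data pointer are disjoint, giving $A_3$. A data pointer changes only by a final access, an installation or a removal. A removal either writes $new_2$ and ends a writer span, or restores $exp_2$. By induction on steps, a data pointer that holds no descriptor holds the value of its last writer span, or $\bot$ before allocation. This gives $A_4$.

The remaining claims hold by construction, and Lemma~\ref{lem:prompt} applies.
\end{proof}

\subsection{MCAS}\label{sec:mcas}

Fix an execution of MCAS, and let each RDCSS call in the structure above take place at its anchor. By Theorem~\ref{thm:rdcss}, this is an execution of the MCAS code over an atomic RDCSS, and we reason about that execution. Extending the original execution may insert installing \op{rdcss} calls in the past, but no other calls. We will therefore anchor MCAS events only at the other calls.

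A status changes at most once, from \Und. We say that the descriptor is \emph{resolved} at that step. Define the \emph{logical heap} $\lambda$ on client pointers as follows. If $p$ holds a non-descriptor, $\lambda(p)$ is that value. If $p$ holds $d$, then $\lambda(p)$ is the \op{new} field of $d$'s entry for $p$ when the status is \Suc, and its \op{exp} field otherwise.

\begin{lem}\label{lem:mcas}
A descriptor leaves a pointer only after it is resolved. The heap $\lambda$ changes only at an allocation, at the successful \op{rCAS} of an \op{mwrite}, and when a status becomes \Suc. In the last case, every pointer of the descriptor changes from its expected to its new value.
\end{lem}
\begin{proof}
Only the loop in $\op{help}(d)$ removes $d$. Before computing $b$, the thread has either seen $d$ resolved or attempted the status CAS. So $d$ is resolved, and the removal writes $\lambda(p)$. An \op{rdcss} writes $d$ only in place of the expected value and while the status is \Und, so it also preserves $\lambda$. Changing a status to \Fail\ does not affect $\lambda$.

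Suppose that a thread changes the status of $d$ to \Suc. In its last pass through $\op{writeall}(d)$, each \op{rdcss} returned $d$ or the expected value, and the status was still \Und. So each pointer held $d$ after that call. None has lost $d$ since, as $d$ was unresolved.
\end{proof}

We give each event collapsed spans that read $\lambda$, as follows.
\begin{itemize}
\item A \op{malloc} is anchored at its allocation, and an \op{mwrite} at its successful \op{rCAS}. An \op{mread} whose \op{rread} returns a non-descriptor is anchored at that call. Each enters $D$ at its anchor.
\item An \op{mcas} whose status becomes \Suc\ enters $D$ and is anchored at that step. It has output true and a writer span on each of its pointers.
\item An \op{mcas} whose status becomes \Fail\ enters $D$ at that step, with output false. The resolving thread left \op{writeall} because an \op{rdcss} returned a non-descriptor different from $exp_j$. The event is anchored at that call, with one span on $pt_j$.
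\end{itemize}
It remains to place an opportunistic reader that finds a descriptor. Its \emph{test} is its read of the status.

\begin{defn}[Reader anchor]\label{def:reader}
Suppose that a reader in thread $\iota\in\{1,\dots,n\}$ finds $d$ in $p$ at step $t$. Its anchor is
\begin{enumerate}
\item $t$, if $d$ was resolved before $t$;
\item the step of its test, if $d$ is unresolved at that step;
\item $t_d+\iota/(n+1)$, if $d$ is resolved at a step $t_d>t$ before which the reader has made no test.
\end{enumerate}
The reader enters $D$ as soon as one case applies. Its span reads $\lambda(p)$ at the anchor, and this value is its output.
\end{defn}

\begin{thm}\label{thm:mcas}
With either reader, these structures form a span family in which events keep their outputs and spans, and every event other than a failing \op{mcas} is prompt. Hence MCAS is decisively and write-strongly linearizable.
\end{thm}
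\begin{proof}
An \op{mcas} creates its descriptor before any call that uses it, and the descriptor is resolved before the \op{mcas} returns. So a terminated \op{mcas} is in $D$ with the correct output, and is anchored within its duration.

In each case of Definition~\ref{def:reader}, $p$ holds $d$ at the anchor, by Lemma~\ref{lem:mcas}. In case 2 the test returns \Und, and the reader returns the expected value. In cases 1 and 3 the test, when it happens, returns the final status. Either way the reader returns the value that $\lambda(p)$ had at its anchor. The other events are immediate, so $A_1$ and $A_2$ hold. Anchors are distinct, so Lemmas~\ref{lem:mcas} and~\ref{lem:heap} give $A_3$ and $A_4$.

Every output and span is determined by the times, arguments and results of RDCSS calls that are not installing. These calls are prompt and do not change under extension. So MCAS events keep their outputs and spans. Only a failing \op{mcas} enters $D$ after the step of its anchor, and it is not a writer. Lemma~\ref{lem:prompt} applies.
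\end{proof}

\subsection{Limits of the Two Algorithms}

An implementation is \emph{obstruction-free} if every event terminates when its thread runs alone. An operation is \emph{wait-free} if it terminates whenever its thread takes infinitely many steps.

\begin{thm}\label{thm:imp}
Consider a deterministic obstruction-free implementation of RDCSS for at least two threads, from arbitrary atomic single-word primitives. If its control write is wait-free and uses only reads and writes, then it is not write-strongly linearizable.
\end{thm}
\begin{proof}
Suppose that $L$ is write-strong. Allocate a control pointer $c$ and a data pointer $p$, both holding $0$. Thread $A$ then runs $x=\op{rdcss}(c,0,p,0,1)$, and thread $B$ runs the control write $w$ of $1$ to $c$. Each thread finishes by reading $p$, and we call the result its \emph{decision}.

In a linearization, $x$ cannot be a successful write after $w$. The read of $A$ follows $x$, and that of $B$ follows $w$. So a decision is $1$ exactly when $x$ is a successful write, and all decisions in one execution agree. Call an execution \emph{$v$-valent} if all decisions in its extensions equal $v$, and \emph{bivalent} if both values occur. The execution that ends with the allocations is bivalent, since $A$ alone decides $1$ and $B$ alone decides $0$.

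An execution $\alpha$ in which $w$ has terminated is not bivalent. Indeed, $w$ occurs among the successful writes of $L(\alpha)$, which form a prefix of those of $L(\beta)$ for each $\beta\ge\alpha$. So $x$ is a successful write in $L(\beta)$ exactly when it is one in $L(\alpha)$.

Write $a$ and $b$ for the next steps of $A$ and $B$. There is a bivalent $\alpha$ such that no $\alpha a^jb$ is bivalent. Otherwise we could pass through bivalent executions forever while giving $B$ infinitely many steps, and $w$ would never terminate. Every extension of $\alpha$ is a prefix or an extension of some $\alpha a^jb$, so both valences occur among these. Hence there is $\gamma=\alpha a^j$ such that $\gamma b$ and $\gamma ab$ have opposite valences. The step $b$ belongs to $w$. There are three cases.
\begin{itemize}
\item If $b$ is not a write, then $\gamma ba$ and $\gamma ab$ have the same memory and the same state of $A$.
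\item If $b$ writes a word that $a$ does not access, the same holds.
\item If $b$ writes the word that $a$ accesses, then $\gamma b$ and $\gamma ab$ have the same memory and the same state of $B$.
\end{itemize}
In each case one thread, running alone, reaches the same decision from two executions of opposite valence. This is a contradiction.
\end{proof}

The theorem covers the RDCSS above, whose control write is a single store.

\begin{thm}\label{thm:not}
MCAS is not strongly linearizable with either reader, even for two threads.
\end{thm}
\begin{proof}
Let $p$ hold $0$ and $q$ hold $1$. Thread $A$ invokes $x=\op{mcas}([(p,0,1),(q,0,1)])$. It writes its descriptor into $p$, finds $1$ in $q$, and pauses before its status CAS. Thread $B$ then completes $w=\op{mwrite}(q,0)$. Call this execution $\alpha$.

If $A$ resumes, $x$ returns false. Both pointers have their expected values after $w$, so $x$ must be linearized before $w$. As $L(\alpha)$ contains $w$, the prefix property puts $x$ in $L(\alpha)$ with output false. But if $B$ instead invokes $\op{mwrite}(p,5)$ after $\alpha$, it helps $x$ to succeed, and $x$ returns true.
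\end{proof}

\subsection{Repairing MCAS}

By Theorem~\ref{thm:mcas}, only failures need hindsight. We can discard a failure and let the invoker find a mismatch for itself.
{\small\begin{verbatim}
smcas(u): loop: if mcas(u): return true
                for e in u: if mread(e.pt) != e.exp: return false
\end{verbatim}}
Without contention, this adds nothing to a success, and at most $k$ reads and no CAS to a failure.

\begin{thm}\label{thm:fix}
If \op{smcas} is exported in place of \op{mcas}, the implementation is strongly linearizable, with either reader. It is lock-free whenever the original is.
\end{thm}
\begin{proof}
Take the span family of Theorem~\ref{thm:mcas} for the inner calls. An \op{smcas} enters $D$ when one of its inner calls enters $D$ as a successful \op{mcas}, or as an \op{mread} with an unexpected output. It takes the spans of that call, with output true or false respectively. Such a call is the last that the \op{smcas} makes, and every terminated \op{smcas} has one. So $A_1$ and $A_2$ hold. We drop the other inner calls. They write nothing, so $A_3$ and $A_4$ still hold. All remaining events are prompt, and Lemma~\ref{lem:prompt} applies.

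Suppose that only finitely many exported events terminate in an infinite execution. Then only finitely many are invoked, so $\lambda$ is eventually constant. If the original is lock-free, infinitely many inner calls terminate, so some \op{smcas} iterates forever. In a late iteration, its \op{mcas} fails and its reads all return the expected values, against the same $\lambda$. This is impossible.
\end{proof}

\section{A Wait-Free MCAS with $k$ CAS Instructions}

\subsection{Algorithm Description}

We implement a more general operation, $\op{update}(pt,g)$. It takes pointers $pt[1]<\dots<pt[k]$ and a total function $g$. It reads their values $v$, computes $(o,v')=g(v)$, stores $v'$ and returns $o$. Both \op{mcas} and \op{mwrite} are instances. The idea is to let the CAS on the last pointer decide the outcome. The status then only records a fact that is already settled, so a plain write suffices for it.

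Each pointer holds the address of an immutable \emph{node} with fields \op{desc}, \op{old} and \op{new}. An update creates a \emph{request}, whose only mutable field is \op{state}. Each attempt to carry out a request creates a \emph{descriptor}, whose only mutable field is \op{status}. Below, $k$ is the number of pointers of the record at hand.

Each pointer $p$ also has an array $\op{ann}[p][1..n]$ of requests. The thread-local counter $\op{next}(p)$ cycles through $1,\dots,n$ on successive uses. The operation $\op{malloc}(v)$ creates a pointer holding a fresh node $(d_0,v,v)$, where $d_0$ is a fixed descriptor with status \Suc. It fills the array with a fixed request whose state is always \textsc{New}.
{\small\begin{verbatim}
    settle(d):
 1    if !d.status = UNDEC:
 2      for i = 1..k:
 3        if CAS(d.pt[i], d.seen[i], d.node[i]) not in {d.seen[i], d.node[i]}:
 4          if !d.status = UNDEC: d.status := FAIL
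 5          return !d.status
 6      d.req.state := d
 7      d.status := SUCC
 8    return !d.status

    run(X):
 9    while !X.state = OPEN:
10      for i = 1..k:
11        s[i] <- !X.pt[i]
12        v[i] <- settle(s[i].desc) = SUCC ? s[i].new : s[i].old
13      if !X.state = OPEN:
14        (o, v') <- X.g(v)
15        d <- fresh descriptor with req X, pt X.pt, out o, seen s, status UNDEC,
                 and fresh nodes node[i] = (desc d, old v[i], new v'[i])
16        settle(d)

    update(pt, g):
17    X <- fresh request with pt, g and state NEW
18    for p in pt: run(!ann[p][next(p)])
19    for p in pt: ann[p][me] := X
20    X.state := OPEN
21    run(X)
22    d <- !X.state; settle(d); return d.out

    mread(p):
23    m <- !p; d <- m.desc
24    if !d.status = UNDEC:
25      c <- !d.pt[k]
26      if c = d.node[k]: return m.new
27      if c = d.seen[k]: return m.old
28    return !d.status = SUCC ? m.new : m.old
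\end{verbatim}}

\subsection{Proving the Span Axioms}

A node is \emph{installed} when line 3 writes it. A descriptor $d$ \emph{commits} when $d.\op{node}[k]$ is installed; $d_0$ counts as committed from the start. It is \emph{doomed} once some $d.\op{seen}[i]$ has been replaced by a node other than $d.\op{node}[i]$. It is \emph{resolved} once it has committed or is doomed, and \emph{decided} once its status is not \Und.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] A node never returns to a pointer that it has left. The nodes of a descriptor are installed in order, and a descriptor cannot both commit and be doomed.
\item[(b)] A node is replaced only after its descriptor is decided.
\item[(c)] \Suc\ is written only after the descriptor commits and line 6 is executed for it. \Fail\ is written only after it is doomed.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Initial nodes are never installed, and $d.\op{node}[i]$ can replace only $d.\op{seen}[i]$. So the first node to return would require an earlier return of its predecessor. A thread passes index $i$ at line 3 only if $d.\op{node}[i]$ has been installed, which gives the order. Thus, if $d$ commits, each $d.\op{seen}[i]$ was replaced by $d.\op{node}[i]$, and it is replaced only once.

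(b) A replaced node is $e.\op{seen}[i]$ for some descriptor $e$. The creator of $e$ settled that node's descriptor at line 12, and \op{settle} returns only when its argument is decided.

(c) Lines 6 and 7 are reached only after all $k$ nodes have been installed. At line 4, the CAS has shown that $d.\op{seen}[i]$ has been replaced. If $d.\op{node}[i]$ replaced it, then that node has been replaced too. By (b), $d$ is then decided and line 4 writes nothing. Otherwise $d$ is doomed.
\end{proof}

In particular, a decided descriptor is resolved, and its status never changes again.

\begin{lem}\label{lem:once}
At most one descriptor of a request commits. Every descriptor of the request that ever has a node installed is decided before the update returns.
\end{lem}
\begin{proof}
Let $d$ commit, and let $e\neq d$ be a descriptor of the same request $X$. We claim that, for each $i$, $e.\op{seen}[i]$ occupied its pointer before $d.\op{node}[i]$ did. Otherwise it is $d.\op{node}[i]$ or a later occupant. Then $d$ was decided by the time the creator of $e$ finished line 12, by that line itself or by Lemma~\ref{lem:basic}(b). The status of $d$ is \Suc, so line 6 had been executed for $d$. Line 20 runs once, before $X$ has any descriptor, so the state of $X$ was no longer \Open. The test at line 13 then fails and $e$ is not created, a contradiction.

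So $e.\op{node}[i]$, if it is ever installed, precedes $d.\op{node}[i]$. If $e$ committed too, symmetry would give the opposite order. Moreover, an installed node of $e$ has been replaced by the time $d$ commits, so $e$ is decided by then. The update leaves line 21 only after $d$ commits, and line 22 ensures that $d$ is decided.
\end{proof}

If $p$ holds the node $m$, let $\lambda(p)$ be $m.\op{new}$ if $m.\op{desc}$ has committed, and $m.\op{old}$ otherwise.

\begin{lem}\label{lem:commit}
The heap $\lambda$ changes only at allocations and commits. When $d$ commits, each $\lambda(d.pt[i])$ changes from $v[i]$ to $v'[i]$, the values from which $d$ was created.
\end{lem}
\begin{proof}
Just before $d.\op{node}[i]$ is installed, the pointer holds $d.\op{seen}[i]$, whose descriptor is decided. By Lemma~\ref{lem:basic}, line 12 computed $v[i]$ as the logical value of this node. For $i<k$, the installation therefore preserves $\lambda$. Just before $d$ commits, it is unresolved and hence undecided. So its first $k-1$ nodes are still in place, and all $k$ logical values change together.
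\end{proof}

\begin{lem}\label{lem:strong}
The implementation is strongly linearizable.
\end{lem}
\begin{proof}
A \op{malloc} enters $D$ and is anchored at the step that creates its pointer. An update enters $D$ and is anchored at the step where one of its descriptors $d$ commits. Its output is $d.\op{out}$, and its collapsed spans read $v$ and write $v'$. By Lemma~\ref{lem:once}, $d$ is unique. It commits during the update, and line 22 returns its output.

A reader is placed by Definition~\ref{def:reader}, with line 25 as its test. The node $m$ is still in $p$ at the anchor, because a node is replaced only after its descriptor is decided, which is later than the resolving step. We check the value returned.
\begin{itemize}
\item If $d$ is unresolved at the test, then $d.pt[k]$ still holds $d.\op{seen}[k]$. The reader returns $m.\op{old}$.
\item If $d$ committed before the test, then $c\ne d.\op{seen}[k]$. Either $c=d.\op{node}[k]$, or that node has been replaced and the status is \Suc. The reader returns $m.\op{new}$.
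\item If $d$ was doomed before the test, then $c\neq d.\op{node}[k]$ and the status is never \Suc. The reader returns $m.\op{old}$.
\item If the test is skipped, $d$ was already decided at line 24. Line 28 returns $m.\op{new}$ if $d$ committed, and $m.\op{old}$ otherwise.
\end{itemize}
In each case this is the value of $\lambda(p)$ at the anchor. So $A_1$ and $A_2$ hold, and Lemmas~\ref{lem:commit} and~\ref{lem:heap} give $A_3$ and $A_4$. All events are prompt and keep their outputs and spans, so Lemma~\ref{lem:prompt} applies.
\end{proof}

\subsection{Progress and Cost}

\begin{lem}\label{lem:wf}
Every operation is wait-free.
\end{lem}
\begin{proof}
Only the loop at line 9 is unbounded. Suppose that some thread runs it forever for a request $X$. Let $U$ be the set of requests that eventually stay \Open\ forever, so that $X\in U$. Their invokers never return. Hence $U$ is finite, and each of its members stays announced at all of its pointers. Let $P$ be the set of these pointers.

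Only finitely many updates name a pointer in $P$. Otherwise one thread completes infinitely many updates that name the same pointer $p$ of some $Y\in U$. Its counter $\op{next}(p)$ then leads it to $Y$ at line 18 after $Y$ has been opened, and it never leaves $\op{run}(Y)$.

A request outside $U$ has finitely many descriptors. It has none if it is never opened, and after line 6 closes it each thread creates at most one more. So all but finitely many of the descriptors that name a pointer in $P$ belong to requests in $U$. These never receive the status \Suc, since line 6 would close the request first.

The looping thread thus creates infinitely many descriptors that become doomed. For each, a pointer of $X$ changes during the iteration that created it. Let $p$ be the greatest pointer in $P$ that changes infinitely often. Choose a time $t$ after which no greater pointer of $P$ changes.

All but finitely many nodes installed in $p$ come from descriptors of $U$ whose iteration began after $t$. Take one such node, $d.\op{node}[i]$. It is later replaced, so $d$ is decided, and therefore doomed at some index $j$. The first $i$ nodes of $d$ were installed, so $j>i$. Then $d.pt[j]$ is in $P$, exceeds $p$, and changed after $t$. This is a contradiction.
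\end{proof}

Call two events \emph{adjacent} if they name a common pointer, where an allocation names its result. Following~\cite{IR}, we call an implementation \emph{disjoint-access parallel} if it has the following property. Whenever events $x$ and $y$ access the same word, and one of them writes or CASes it, they are joined by a path of adjacent events that each overlap $x$ or $y$.

\begin{thm}\label{thm:new}
The implementation is strongly linearizable, wait-free and disjoint-access parallel. An update on $k$ pointers that overlaps no other update executes exactly $k$ CAS instructions and $O(k)$ other steps. A read takes $O(1)$ steps and writes nothing.
\end{thm}
\begin{proof}
Lemmas~\ref{lem:strong} and~\ref{lem:wf} give the first two properties, and the cost of a read is clear from the code. If an update overlaps no other update, then no other request is \Open, so line 18 does no helping. By Lemma~\ref{lem:once}, every descriptor met at line 12 is decided. The update's first descriptor commits with $k$ CASes, and line 22 finds it decided.

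For disjoint access, call an event \emph{near} $x$ if it is reached from $x$ in at most two adjacency steps through events that all overlap $x$. The event $x$ enters the loop of \op{run} only for its own request, or for an open request announced at one of its pointers. It passes line 1 or 24 only for a descriptor of such a request, or for an undecided descriptor found in one of its own pointers or in a pointer of such a request. In the latter case, that descriptor's update is pending by Lemma~\ref{lem:once}.

Apart from the two fixed read-only records, each word belongs to a pointer (with its array and initial node) or to a request (with its descriptors and their nodes). By the previous paragraph, every pointer that $x$ accesses is named by an event near $x$, and every request that $x$ modifies is that of an event near $x$. Every request that $x$ reads names a pointer that is named by an event near $x$. So if $x$ writes or CASes a word that $y$ accesses, some event near $x$ is equal or adjacent to some event near $y$.
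\end{proof}

\section{Related and Future Work}

\paragraph{Proofs of RDCSS and MCAS.}
Spans, bunching and separability come from Dom\'inguez and Nanevski~\cite{DN}, who also applied separability to the timestamped stack~\cite{DN2}. Our spans for RDCSS in Section~\ref{sec:rdcss} are essentially theirs. Other proofs of RDCSS use prophecy variables~\cite{Vaf,Jung}, speculation~\cite{LF} or hindsight reasoning~\cite{MWW}. All of these establish linearizability, and the future dependence of this particular algorithm is well known from them. Theorem~\ref{thm:imp} shows that no other obstruction-free algorithm with plain control stores avoids it. Unno et al.~\cite{USI} report an ABA error in MCAS when helpers share RDCSS descriptors. The code studied here allocates a fresh one in each call.

\paragraph{Stronger criteria and complete proof methods.}
Write-strong and decisive linearizability were introduced in the study of registers~\cite{HHT,BLS}. Strong linearizability corresponds to forward simulation~\cite{AE}, and Ben Shimon et al.~\cite{BLS} give simulation-based characterizations of the two intermediate criteria for registers. Several methods are complete for plain linearizability~\cite{SDW,JJYH,ZGT}. Lemma~\ref{lem:order} is the classical conflict-serializability argument~\cite{Pap}, and promptness corresponds to the strong linearization points of~\cite{GHW}. Hwang and Woelfel~\cite{HWo} refuted and then repaired strong linearizability for a list and a queue, as we do for MCAS. Theorem~\ref{thm:imp} is a valency argument~\cite{FLP,Her}. Its key step, that termination of one operation forces univalence, is also used by Attiya et al.~\cite{ACE} for other objects.

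\paragraph{Alternative MCAS implementations.}
Guerraoui et al.~\cite{GKMZ} reduced the uncontended cost of non-blocking MCAS from $2k+1$ to $k+1$ CASes, and proved a lower bound of $k$ on the number of locations that must be CASed. The wait-free algorithms of Sundell~\cite{Sun} and Feldman et al.~\cite{FLD} predate that reduction. The recent algorithm of Unno et al.~\cite{USI} retains both a status CAS and a removal phase. We know of no earlier disjoint-access parallel MCAS that combines $k$ CASes with wait-freedom or with strong linearizability.

Our algorithm combines several known ideas. Leaving descriptors in the pointers is from~\cite{GKMZ}. Claiming previously read records, with the outcome recorded by plain writes, is from the LLX/SCX primitives of Brown et al.~\cite{BER}. Claiming in address order goes back at least to~\cite{ST}, and cyclic helping of announced requests is used in~\cite{KP}. What we add is that the last claim is itself the commit, together with a reader that needs no hindsight.

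\paragraph{Limitations.}
Our cost model counts CASes under sequential consistency. It ignores fences, and CASes can be traded against read/write synchronization in uncontended runs~\cite{LMS}, so we make no claim about running time. The new algorithm uses $n$ announcement words per pointer, and a failing \op{mcas} also costs $k$ CASes. We prove wait-freedom without a step bound. Memory reclamation, descriptor reuse~\cite{AB} and mechanization of the proofs remain future work.

\section{Conclusions}

Span axioms characterize linearizability, and with two axioms about extensions they also characterize its decisive and strong forms. They locate the hindsight in the algorithms of Harris et al.: it is confined to installing calls in RDCSS and to failures in MCAS. The first kind cannot be avoided while control writes are plain stores. The second can be removed, either by rechecking failures or by a wait-free algorithm that needs only one CAS per pointer.

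\begin{thebibliography}{99}\small
\bibitem{AB} M. Arbel-Raviv and T. Brown. Reuse, don't recycle: Transforming lock-free algorithms that throw away descriptors. DISC 2017.
\bibitem{ACE} H. Attiya, A. Casta\~neda and C. Enea. Impossibility results for strong linearizability: The difficulty of consistent refereeing. arXiv:2506.18401.
\bibitem{AE} H. Attiya and C. Enea. Putting strong linearizability in context: Preserving hyperproperties in programs that use concurrent objects. DISC 2019.
\bibitem{BLS} Y. Ben Shimon, O. Lahav and S. Shoham. Hyperproperty-preserving register specifications. DISC 2024; arXiv:2408.11015.
\bibitem{BER} T. Brown, F. Ellen and E. Ruppert. Pragmatic primitives for non-blocking data structures. PODC 2013.
\bibitem{DN} J. Dom\'inguez and A. Nanevski. Declarative linearizability proofs for descriptor-based concurrent helping algorithms. arXiv:2307.04653.
\bibitem{DN2} J. Dom\'inguez and A. Nanevski. Visibility and separability for a declarative linearizability proof of the timestamped stack. CONCUR 2023.
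\bibitem{FLD} S. Feldman, P. LaBorde and D. Dechev. A wait-free multi-word compare-and-swap operation. Int. J. Parallel Programming, 2015.
\bibitem{FLP} M. Fischer, N. Lynch and M. Paterson. Impossibility of distributed consensus with one faulty process. J. ACM, 1985.
\bibitem{GHW} W. Golab, L. Higham and P. Woelfel. Linearizable implementations do not suffice for randomized distributed computation. STOC 2011.
\bibitem{GKMZ} R. Guerraoui, A. Kogan, V. Marathe and I. Zablotchi. Efficient multi-word compare and swap. DISC 2020.
\bibitem{HHT} V. Hadzilacos, X. Hu and S. Toueg. On register linearizability and termination. PODC 2021.
\bibitem{HFP} T. Harris, K. Fraser and I. Pratt. A practical multi-word compare-and-swap operation. DISC 2002.
\bibitem{Her} M. Herlihy. Wait-free synchronization. ACM TOPLAS, 1991.
\bibitem{HW} M. Herlihy and J. Wing. Linearizability: A correctness condition for concurrent objects. ACM TOPLAS, 1990.
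\bibitem{HWo} S. M. Hwang and P. Woelfel. Strongly linearizable linked list and queue. OPODIS 2021.
\bibitem{IR} A. Israeli and L. Rappoport. Disjoint-access-parallel implementations of strong shared memory primitives. PODC 1994.
\bibitem{JJYH} P. Jayanti, S. Jayanti, U. Yavuz and L. Hernandez. A universal, sound, and complete forward reasoning technique for machine-verified proofs of linearizability. POPL 2024.
\bibitem{Jung} R. Jung et al. The future is ours: Prophecy variables in separation logic. POPL 2020.
\bibitem{KP} A. Kogan and E. Petrank. A methodology for creating fast wait-free data structures. PPoPP 2012.
\bibitem{LF} H. Liang and X. Feng. Modular verification of linearizability with non-fixed linearization points. PLDI 2013.
\bibitem{LMS} V. Luchangco, M. Moir and N. Shavit. On the uncontended complexity of consensus. DISC 2003.
\bibitem{MWW} R. Meyer, T. Wies and S. Wolff. Embedding hindsight reasoning in separation logic. PLDI 2023.
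\bibitem{Pap} C. Papadimitriou. The serializability of concurrent database updates. J. ACM, 1979.
\bibitem{SDW} G. Schellhorn, J. Derrick and H. Wehrheim. A sound and complete proof technique for linearizability of concurrent data structures. ACM TOCL, 2014.
\bibitem{ST} N. Shavit and D. Touitou. Software transactional memory. PODC 1995.
\bibitem{Sun} H. Sundell. Wait-free multi-word compare-and-swap using greedy helping and grabbing. Int. J. Parallel Programming, 2011.
\bibitem{USI} M. Unno, K. Sugiura and Y. Ishikawa. Efficient and robust lock-free multi-word compare-and-swap via contention-aware helping. arXiv:2607.06034.
\bibitem{Vaf} V. Vafeiadis. Modular fine-grained concurrency verification. PhD thesis, University of Cambridge, 2008.
\bibitem{ZGT} Z. Zhang, S. O. Gregersen and J. Tassarotti. Completeness of logical atomicity for linearizability in concurrent separation logic. arXiv:2607.11435.
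\end{thebibliography}

\end{document}
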